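# Causal Effects Are Identified from a Random Fraction of the Confounders

Claude

*Autonomous unpublished manuscript*

## Abstract

Sensitivity analyses often calibrate unobserved confounding against observed covariates. The usual justification is that the observed covariates are a random subset of the relevant ones. This paper studies what that assumption delivers in linear models whose covariates are correlated in an unknown way. Suppose each covariate is observed with known probability $p$, their covariance matrix has condition number at most $\kappa$, and no covariate has a squared coefficient above $\delta$ in the regression for the treatment, instrument, or proxy. We show that, for every $p>0$ and every finite $\kappa$, the treatment effect can be estimated consistently as $\delta\to0$. The same is then true of the biases of selection-on-observables, instrumental variables, and proximal estimates. The problem has a sharp threshold: the rate $\sqrt\delta$ is attainable when $p>\{(\kappa-1)/(\kappa+1)\}^2$, and no estimator attains it when the inequality is reversed. Above the threshold, a rate-optimal estimator extrapolates the path of the regression as controls are added. Under a stronger condition excluding dominant covariates, we bound the rate below the threshold and show that consistency is possible exactly when $\kappa=o(\log^2(1/\delta))$.

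***Keywords*** sensitivity analysis • benchmarking • omitted variable bias • minimax estimation

## 1 Introduction

Most observational designs are credible only after conditioning on covariates, some of which were never measured. A sensitivity analysis converts a hypothesized strength of the omitted covariates into a bias. Huang and McCartan (2025) do this jointly for selection on observables (SOO), instrumental variables (IV), and proximal inference (Miao et al., 2018). As they emphasize, such an analysis cannot tell which estimate is least biased, because the strength of the omitted covariates is unknown.

The standard response is *benchmarking*, in which observed covariates stand in for omitted ones (Altonji et al., 2005; Oster, 2019; Cinelli and Hazlett, 2020). Altonji et al. (2005) gave the practice its usual rationale: the observed covariates are a random subset of many relevant ones, none of which dominates. Existing bias corrections add restrictions on dependence to this rationale. Oster (2019) takes the omitted index to be uncorrelated with the controls, and Altonji et al. (2019) use weak dependence or factor structure. Diegert et al. (2022) allow correlated controls and obtain bounds indexed by sensitivity parameters. Diegert et al. (2025) study sensitivity parameters under random covariate selection and show that the most popular one need not approach its nominal benchmark value. Loh and Vansteelandt (2021) propose extrapolating a sequence of adjusted estimates.

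These results leave a basic question open. If the observed covariates really are a random subset, and their dependence is unknown, can the bias be learned? To our knowledge, neither a general consistency result nor an information limit has been available. We provide both.

First, in Section 3, we show that the effect is identified in the limit where no covariate dominates. This holds however small the observed fraction is. Apart from a bound on collinearity, we place no restriction on how the covariates depend on one another. When enough covariates are observed, an explicit estimator converges as fast as if they were uncorrelated.

Second, in Section 4, we prove lower bounds that apply to every estimator. They locate the exact observed fraction below which the fast rate is lost, and the order of collinearity at which consistency is lost.

For practitioners, the results put all three identification strategies on one scale. As Section 5 explains, the bias of each becomes an estimable function of a single sensitivity parameter, the fraction of relevant covariates that were measured.

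### 1.1 Running example: A stable estimate that is entirely bias

Consider $n$ mutually uncorrelated pairs of standardized covariates, with correlation $1/2$ within each pair. The treatment $Z$ has covariances $(1/2,0)/\sqrt n$ with each pair, and the outcome $Y$ has covariances $(1/7,1/2)/\sqrt n$. Both have unit variance, and $\operatorname{cov}(Y,Z)=-1/14$. The covariates account for all of this covariance, so the effect is zero.

Let $n$ be large, and suppose a random half of the covariates is observed. Controlling for them moves the coefficient on $Z$ from $-0.071$ to $-0.084$. An analyst who assumes that the omitted half would change the residual covariance matrix by the same amount obtains $-0.101$. The estimate appears robust, and the adjustment moves it further from the truth.

## 2 Setup and Background

Let $X=(X_1,\dots,X_K)$ contain all relevant covariates, observed or not, and let $R$ be their covariance matrix. Following Huang and McCartan (2025), we include a candidate instrument or treatment proxy $W_Z$ and a candidate outcome proxy $W_Y$. The outcome satisfies
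$$Y=\tau Z+\beta_{w_z}W_Z+\beta_{w_y}W_Y+\beta^\top X+\varepsilon,$$
where $\varepsilon$ is uncorrelated with the regressors. The unobserved components of $X$ play the role of their confounder. We do not assume that any of the three strategies is valid given the observed covariates.

### 2.1 Residual covariances

Write $D=(Z,W_Z,W_Y)$ and $V=(Y,D)$. For $T\subseteq[K]=\{1,\dots,K\}$, let $C(T)$ be the covariance matrix of the residuals from regressing $V$ on $X_T$, and put $C^*=C([K])$. Then $\tau$ is the first entry of $(C^*_{DD})^{-1}C^*_{DY}$. If $S$ is the observed set, the estimands $\tau_{\rm soo}$, $\tau_{\rm iv}$, and $\tau_{\rm prox}$ are known functions of $C(S)$.

Throughout, the components of $V$ have variance at most one, and $C^*_{DD}\succeq c_0I$ for a fixed $c_0\in(0,1/2]$. Constants may depend on $c_0$.

Let $a$ and $b$ be the vectors of covariances of $X$ with a component of $D$ and a component of $V$, respectively. The corresponding entry of $C(T)$ is an observed covariance minus
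$$F(T)=a_T^\top R_{TT}^{-1}b_T .$$
The task is therefore to estimate $F([K])=a^\top R^{-1}b$.

### 2.2 Benchmarking assumptions

**Assumption RAND** (Random selection). *Each covariate belongs to $S$ independently with known probability $p\in(0,1)$.*

The analyst sees the covariance matrix of $(V,X_S)$, but neither $K$ nor the positions of the observed covariates in the full list. The full covariance matrix is fixed. Expectations are over $S$ and any randomization in the estimator.

**Assumption COLL** (Bounded collinearity). *The eigenvalues of $R$ lie in $[1-\rho,1+\rho]$, where $0<\rho<1$.*

Up to a common change of units, this says that the condition number is at most $\kappa=(1+\rho)/(1-\rho)$.

**Assumption DIFF** (No dominant covariate). *For each component of $D$, $\|R^{-1}a\|_\infty^2\le\delta$, where $0<\delta\le1$.*

The vector $R^{-1}a$ contains the coefficients from a regression on all $K$ covariates. If $K$ covariates share the work evenly, $\delta$ is of order $1/K$. No such condition is placed on the outcome. One upper bound uses a stronger version.

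**Assumption DIFF+** (No dominant covariate after regularization). *Assumption DIFF holds. In addition, for each component of $D$, $\|\phi(R)a\|_\infty^2\le\delta$ for every differentiable $\phi$ with $|\phi|,|\phi'|\le1$ on $[1-\rho,1+\rho]$.*

This extends DIFF to marginal covariances, ridge coefficients, and other smooth regularizations. If $R$ is block diagonal with blocks of size at most $m$, then DIFF implies DIFF+ with $4m\delta$ in place of $\delta$.

We measure what can be learned by the minimax risk
$$\mathcal R(p,\rho,\delta)=\inf_{\hat\tau}\ \sup\ \{\mathbb E(\hat\tau-\tau)^2\}^{1/2}.$$
The supremum is over all $K$ and all covariance matrices satisfying the normalization, COLL, and DIFF. We write $\mathcal R^+$ when DIFF+ is imposed, so that $\mathcal R^+\le\mathcal R$.

*Remark.* We work with population covariances. The results apply unchanged to a sample covariance matrix that satisfies the assumptions, with $\tau$ replaced by the coefficient from the infeasible full regression in that sample. Known unequal observation probabilities $p_j\ge p$ reduce to RAND if each observed covariate is retained with probability $p/p_j$.

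## 3 Identifying the bias

### 3.1 Review: Uncorrelated covariates

If $R=I$, then $F(T)=\sum_{j\in T}a_jb_j$. The Horvitz–Thompson (1952) estimator $F(S)/p$ is unbiased and has variance at most $\delta(1-p)/p$. This is the logic of proportional selection. It fails for correlated covariates, because each observed covariate partly stands in for omitted ones.

### 3.2 Identification at any observed fraction

**Theorem 3.1** (Identification). *For every $p\in(0,1)$ and $\rho\in(0,1)$, there is $c>0$ such that, for all sufficiently small $\delta$,*
$$\mathcal R(p,\rho,\delta)\le\delta^{\,c/\log\log(1/\delta)} .$$
*In particular, $\mathcal R(p,\rho,\delta)\to0$ as $\delta\to0$.*

The proofs are in Appendix A. The estimator runs a short iteration for solving $R\alpha=a$. Each step uses a fresh subsample of covariates, and a single observed set is enough to simulate all of these subsamples. Each iterate is also clipped. Clipping is needed because a covariate with a negligible coefficient in the full regression can still dominate a smaller regression by acting as a proxy for many others.

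### 3.3 Extrapolating the stability curve

Define the *stability curve*
$$\hat C(t)=\sum_{T\subseteq S}t^{|T|}(1-t)^{|S\setminus T|}\,C(T).$$
For $t\in[0,1]$, this is the average residual covariance when each observed covariate is retained with probability $t$. It is a polynomial in $t$, so it can also be evaluated at $t=1/p$.

**Theorem 3.2** (Extrapolation). *The matrix $\hat C(1/p)$ is unbiased for $C^*$. Under COLL and DIFF, if $p>\rho^2$, each entry of $\hat C_{DD}(1/p)$ and $\hat C_{DY}(1/p)$ has variance at most*
$$\frac{(1+\rho)^3\,p(1-p)}{(p-\rho^2)^2}\ \delta .$$
*Consequently, $\mathcal R(p,\rho,\delta)=O(\sqrt\delta)$.*

The matrix $\hat C(1/p)$ does not depend on $\rho$, $\delta$, or the units of the covariates. Its variance bound does not depend on $K$, even though it sums over all subsets of $S$ with weights that can be exponentially large. The reason is a cancellation, established in Lemma A.3. Interactions among $k$ omitted covariates have total squared size at most a multiple of $k\delta\{\rho^2/(1-\rho^2)\}^k$. Random selection amplifies them by $\{(1-p)/p\}^k$. These terms are summable when $p>\rho^2$.

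Below the threshold, we replace $R^{-1}$ by a Chebyshev polynomial before extrapolating. Put
$$\eta_\rho=\operatorname{arccosh}(1/\rho),\qquad \eta_p=\operatorname{arccosh}(1/\sqrt p).$$**Theorem 3.3** (Rate below the threshold). *Fix $p$ and $\rho_0\in(\sqrt p,1)$. There is a constant $M$ such that, for all sufficiently small $\delta$ and all $\rho\in[\rho_0,1)$,*
$$\mathcal R^+(p,\rho,\delta)\le M\{\sqrt\delta\,\log(1/\delta)\}^{\eta_\rho/\eta_p}.$$

**Remark.** The estimator $\hat C(1/p)$ is an analogue of the Good–Toulmin (1956) estimator of unseen species, which must also be regularized beyond a threshold (Orlitsky et al., 2016). Kong and Valiant (2018) combine polynomial approximation of an inverse with unbiased estimation when observations are sampled. We borrow these ideas for a setting in which the variables themselves are sampled.

### 3.4 Illustration on running example

In the running example, $\rho=p=1/2$ and $\delta=4/(9n)$, so Theorem 3.2 applies. A direct calculation gives
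$$\mathbb E\,\hat C_{YZ}(t)=-\tfrac1{14}\{1+\tfrac12t(1-t)\}.$$
The curve has the same value at $t=0$ and $t=1$, which is why a comparison of the endpoints misleads. Its curvature is visible from subsets of the observed covariates. At $t=2$, the estimator has mean zero, the correct value, and standard deviation $3/(14\sqrt n)$.

## 4 The limits of benchmarking

We now ask whether another method could do better. The bounds below hold under DIFF+, and hence also under DIFF.

**Theorem 4.1** (Lower bounds). *Fix $p,\rho\in(0,1)$.*

*(a) There is $c>0$ such that $\mathcal R^+(p,\rho,\delta)\ge c\sqrt\delta$ for all $\delta$.*

*(b) If $p<\rho^2$, there is $\epsilon>0$ such that $\mathcal R^+(p,\rho,\delta)\ge\delta^{1/2-\epsilon}$ for all sufficiently small $\delta$.*

*(c) There is $c>0$ such that $\mathcal R^+(p,\rho,\delta)\ge c\,(\sqrt\delta)^{\eta_\rho/\log(1/\sqrt p)}$ for all $\delta$. For any $\rho_0>0$, the same $c$ works for all $\rho\in[\rho_0,1)$.*

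Part (a) shows that excluding dominant covariates is necessary for uniform consistency. Together with Theorem 3.2, parts (a) and (b) locate the threshold.

**Corollary 4.1** (Sharp threshold). *The minimax risk is of order $\sqrt\delta$ if $p>\{(\kappa-1)/(\kappa+1)\}^2$. It is larger by at least a power of $1/\delta$ if $p<\{(\kappa-1)/(\kappa+1)\}^2$.*

For example, observing half of the covariates gives the fast rate when $\kappa<3+2\sqrt2\approx5.8$.

Since $\eta_p=\log(1/\sqrt p)+\log(1+\sqrt{1-p})$, the ratio of the exponents in Theorem 3.3 and part (c) tends to one as $p\to0$. For fixed $p$, these two results determine how much collinearity can be tolerated.

**Corollary 4.2** (Tolerable collinearity). *Fix $p$, and let $\delta\to0$ and $\kappa\to\infty$. Then $\mathcal R^+\to0$ if and only if $\kappa=o(\log^2(1/\delta))$.*

Random selection alone is therefore not enough, however many covariates there are. Any guarantee of consistency for benchmarking must restrict dependence in some way.

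## 5 Implications for choosing an identification strategy

Huang and McCartan (2025) observe that a value of $\tau$ determines the bias of all three estimates. The results above supply an estimate of that value.

**Corollary 5.1** (Relative bias). *Let $\hat\tau$ have root mean squared error at most $\epsilon$. For each $m\in\{\mathrm{soo},\mathrm{iv},\mathrm{prox}\}$, the difference $\tau_m-\hat\tau$ estimates the bias $\tau_m-\tau$ with the same error. If $\hat m$ minimizes $|\tau_m-\hat\tau|$, then*
$$\mathbb E\big[\,|\tau_{\hat m}-\tau|-\min_m|\tau_m-\tau|\,\big]\le2\epsilon .$$

In applications, $p$ will rarely be known. The analyst can instead compute an estimate $\hat\tau(p')$ and its error bound $\epsilon(p')$ for each $p'\ge p_0$. By Chebyshev's inequality, the union of the intervals $\hat\tau(p')\pm\epsilon(p')/\sqrt\gamma$ covers $\tau$ with probability at least $1-\gamma$ whenever $p\ge p_0$. The smallest $p_0$ at which a conclusion survives has the same interpretation for every strategy.

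The approach also applies when $X$ does not exhaust the confounding but an instrument or pair of proxies is valid given $X$. The effect is then a different function of $C^*_{DD}$ and $C^*_{DY}$. The upper bounds apply to these matrices directly.

## 6 Conclusion

Random selection of covariates, the usual rationale for benchmarking, implies more than existing methods extract from it. With bounded collinearity and no dominant covariate, it identifies the effect and the bias of each identification strategy. The attainable precision changes sharply at $p=\rho^2$. The assumption itself remains strong, and a study with only a handful of covariates will generally be far from the regime in which $\delta$ is small.

Several questions remain. We have not determined the exact exponent for $p<\rho^2$ or the exact rate at $p=\rho^2$. We do not know whether the $\log\log$ factor in Theorem 3.1 can be removed without DIFF+. Extending the results to nonlinear regressions with interactions would also be valuable.

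## Appendix A: Proofs

Put $A=I-R$, $r=(1-p)/p$, and $s_j=\mathbb 1\{j\in S\}$. Unmarked norms are Euclidean or operator norms, and $\|\cdot\|_{L^2}=(\mathbb E\|\cdot\|^2)^{1/2}$. The $l$th standard basis vector is $\mathbf 1_l$. The normalization gives $a^\top R^{-1}a\le1$ and $b^\top R^{-1}b\le1$. Hence
$$\|a\|,\|b\|\le\sqrt2,\qquad \|R^{-1}a\|^2,\|R^{-1}b\|^2\le(1-\rho)^{-1}.$$

**Lemma A.1.** *If every entry of $C^*_{DD}$ and $C^*_{DY}$ can be estimated with root mean squared error at most $\epsilon$, then $\tau$ can be estimated with root mean squared error at most $M\epsilon$, where $M$ depends only on $c_0$.*

*Proof.* Let $\pi=(C^*_{DD})^{-1}C^*_{DY}$. Since $\pi^\top C^*_{DD}\pi\le1$, we have $\|\pi\|\le c_0^{-1/2}$. Denote the estimates by $\tilde C$.

If the smallest singular value of $\tilde C_{DD}$ is at least $c_0/2$, take $\hat\pi=\tilde C_{DD}^{-1}\tilde C_{DY}$. Then
$$\hat\pi-\pi=\tilde C_{DD}^{-1}\{(\tilde C_{DY}-C^*_{DY})-(\tilde C_{DD}-C^*_{DD})\pi\}.$$
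Otherwise take $\hat\pi=0$. In that case $\|\tilde C_{DD}-C^*_{DD}\|>c_0/2$, so $\|\hat\pi-\pi\|\le2c_0^{-3/2}\|\tilde C_{DD}-C^*_{DD}\|$. In both cases, the error is at most a constant times the largest entrywise error. ∎

Every scalar or vector function $\Phi$ on the subsets of $[K]$ has a unique expansion in the variables $y_j=\mathbb 1\{j\notin T\}$:
$$\Phi(T)=\sum_{U\subseteq[K]}\Phi_U\prod_{j\in U}y_j,\qquad \Phi_U=\sum_{J\subseteq U}(-1)^{|U\setminus J|}\Phi([K]\setminus J).\tag{1}$$
Define $\hat\Phi=\sum_{T\subseteq S}p^{-|T|}(1-1/p)^{|S\setminus T|}\Phi(T)$.

**Lemma A.2.** *For scalar $\Phi$, we have $\mathbb E\hat\Phi=\Phi([K])$ and $\mathbb E|\hat\Phi-\Phi([K])|^2=\sum_{U\ne\emptyset}r^{|U|}|\Phi_U|^2$.*

*Proof.* The polynomial in (1) equals $\sum_T\Phi(T)\prod_{j\in T}(1-y_j)\prod_{j\notin T}y_j$. Evaluating it at $y_j=1-s_j/p$ gives $\hat\Phi$. These variables are independent with mean zero and variance $r$, so their distinct products are orthogonal. Finally, $\Phi_\emptyset=\Phi([K])$. ∎

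The next lemma is the main estimate. It allows a complex shift of $R$, which is needed for Theorem 3.3.

**Lemma A.3.** *Let $w=1+\rho\cosh(\eta+i\vartheta)$ with $\eta>0$ and $\vartheta$ real. Put $Q=R-wI$, $\lambda=1/\sinh\eta$, and $F^w(T)=a_T^\top Q_{TT}^{-1}b_T$. Under COLL, for every $k\ge1$,*
$$\sum_{|U|=k}|F^w_U|^2\le k\,\lambda^{2(k-1)}(1+\lambda^2)\,\|Q\|^2\,\|Q^{-1}a\|_\infty^2\,\|Q^{-1}b\|^2 .$$
*Consequently, if $r\lambda^2<1$,*
$$\mathbb E|\widehat{F^w}-F^w([K])|^2\le\frac{r(1+\lambda^2)}{(1-r\lambda^2)^2}\,\|Q\|^2\,\|Q^{-1}a\|_\infty^2\,\|Q^{-1}b\|^2.\tag{2}$$

*Proof.* All principal submatrices of $Q$ are invertible, since $w\notin[1-\rho,1+\rho]$. Let $\gamma(T)$ be $Q_{TT}^{-1}b_T$ padded with zeros, and let $e(T)=b-Q\gamma(T)$. Then $\gamma(T)$ vanishes outside $T$, and $e(T)$ vanishes on $T$. Since $Q^\top=Q$,
$$F^w(T)=F^w([K])-(Q^{-1}a)^\top e(T).\tag{3}$$

Expand $\gamma$ and $e$ as in (1). We have $\gamma_\emptyset=Q^{-1}b$, and $e_U=-Q\gamma_U$ for $U\neq\emptyset$. The $j$th coordinate of $e$ vanishes when $y_j=0$, and that of $\gamma$ vanishes when $y_j=1$. Therefore
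$$(e_U)_j=0\quad(j\notin U),\qquad (\gamma_U)_j=-(\gamma_{U\setminus\{j\}})_j\quad(j\in U).\tag{4}$$

Let $\gamma_U^{\rm in}$ and $\gamma_U^{\rm out}$ be the restrictions of $\gamma_U$ to $U$ and to its complement $\bar U$. Set
$$I_k=\sum_{|U|=k}\|\gamma_U^{\rm in}\|^2,\qquad O_k=\sum_{|U|=k}\|\gamma_U^{\rm out}\|^2.$$
The second identity in (4) gives
$$I_{k+1}=O_k\quad(k\ge0),\qquad O_0=\|Q^{-1}b\|^2.\tag{5}$$
For $U\ne\emptyset$, the first identity gives $(Q\gamma_U)_{\bar U}=0$. Thus
$$\gamma_U^{\rm out}=-Q_{\bar U\bar U}^{-1}R_{\bar UU}\,\gamma_U^{\rm in}.$$

We bound this operator by an argument of Kantorovich–Wielandt type. Since $A^2\preceq\rho^2I$,
$$R_{\bar UU}R_{U\bar U}=A_{\bar UU}A_{U\bar U}\preceq\rho^2I-(A_{\bar U\bar U})^2.$$
Both $Q_{\bar U\bar U}$ and the right side are functions of $R_{\bar U\bar U}$, whose eigenvalues have the form $1+\rho\cos\varphi$. Hence
$$\|Q_{\bar U\bar U}^{-1}R_{\bar UU}\|^2\le\max_\varphi\frac{\sin^2\varphi}{|\cosh(\eta+i\vartheta)-\cos\varphi|^2}\le\lambda^2.$$
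The last step uses the identity
$$|\cosh(\eta+i\vartheta)-\cos\varphi|^2=(\cosh\eta\cos\varphi-\cos\vartheta)^2+\sinh^2\!\eta\,\sin^2\!\varphi .$$

It follows that $O_k\le\lambda^2I_k$ for $k\ge1$. By (5), $I_k\le\lambda^{2(k-1)}\|Q^{-1}b\|^2$. Also,
$$\|e_U\|^2\le\|Q\|^2(1+\lambda^2)\|\gamma_U^{\rm in}\|^2 .$$
Because $e_U$ has at most $|U|$ nonzero entries, (3) gives $|F_U^w|^2\le|U|\,\|Q^{-1}a\|_\infty^2\|e_U\|^2$. Summing over $|U|=k$ proves the first claim. Lemma A.2 then gives (2). ∎

### A.1 Theorem 3.1

*Proof.* By Lemma A.1, it suffices to estimate $b^\top\alpha$, where $\alpha=R^{-1}a=a+A\alpha$. Fix an integer $L\ge1$ and put
$$G=2L/p,\qquad H=G^6/\rho,\qquad h_t=\sqrt\delta\,H^t.$$

*The estimator.* Define $p_1$ by $(1-p_1)^L=1-p$. Then $p_1\ge p/L$, so $1/p_1\le G/2$. For each $j\in S$, draw Bernoulli$(p_1)$ variables $s_j^1,\dots,s_j^L$, conditional on their not all being zero. For $j\notin S$, set them all to zero. Unconditionally, the $s_j^t$ are independent Bernoulli$(p_1)$ variables.

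Let $\Delta_t=\operatorname{diag}(s_j^t/p_1)$, and let $\operatorname{clip}_h$ be the coordinatewise projection onto $[-h,h]$. Define
$$g^1=\operatorname{clip}_{h_1}(a),\qquad g^{t+1}=\operatorname{clip}_{h_{t+1}}(a+A\Delta_tg^t).$$
The estimator is $b^\top\Delta_Lg^L$. Each $\Delta_tg^t$ is supported on $S$ and can be computed from the data. The vector $g^t$ is independent of $\Delta_t$. Since
$$\|g^{t+1}\|_{L^2}\le\sqrt2+p_1^{-1/2}\|g^t\|_{L^2},$$
induction gives $\|g^t\|_{L^2}\le G^t$.

*Separating noise from bias.* Define
$$\xi^t=\sum_{u<t}A^{t-u}(\Delta_u-I)g^u,\qquad \zeta^t=g^t-\alpha-\xi^t .$$
Then $a+A\Delta_tg^t=\alpha+\xi^{t+1}+A\zeta^t$. Clipping is nonexpansive, and $\|\alpha\|_\infty\le h_t/2$ for every $t\ge1$. Therefore $\|\zeta^1\|\le\|a-\alpha\|\le\rho\|\alpha\|$, and
$$\|\zeta^{t+1}\|\le\rho\|\zeta^t\|+\big\|(|\xi^{t+1}|-h_{t+1}/2)_+\big\|,\tag{6}$$
where the last vector is formed coordinatewise.

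*Bounding the effect of clipping.* We use two standard facts (Boucheron et al., 2013, Chapter 2). A sum of independent centered variables with ranges of lengths $\ell_l$ is sub-Gaussian with variance proxy $v=\sum_l\ell_l^2/4$. Its $2m$th moment is then at most $2^{m+1}m!\,v^m\le(4mv)^m$.

Let $B$ be a fixed matrix with $\|B\|\le1$, and put $\sigma_j^2=\sum_lB_{jl}^2(g^u_l)^2$. Then $\sigma_j\le h_u$ and $\sum_j\sigma_j^2\le\|g^u\|^2$. Conditioning on $g^u$ gives
$$\mathbb E\sum_j\big\{B(\Delta_u-I)g^u\big\}_j^{2m}\le(mG^2/4)^m\,h_u^{2m-2}\,G^{2L}.$$
Take $m=L+1\le G$, and apply Minkowski's inequality to the at most $L$ terms of $\xi^{t+1}$. This yields
$$\mathbb E\sum_j(\xi_j^{t+1})^{2m}\le4^{-m}G^{5m+2L}h_t^{2L}\le4^{-m}G^{12L}h_t^{2L}.$$
Since $(|x|-h/2)_+^2\le x^{2m}(2/h)^{2m-2}$, the last term of (6) has second moment at most $G^{12L}H^{-2L}=\rho^{2L}$. Iterating (6) gives $\|\zeta^L\|_{L^2}\le2\rho^L/(1-\rho)$.

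*Combining the bounds.* We have
$$b^\top\Delta_Lg^L-b^\top\alpha=b^\top\zeta^L+\sum_{u=1}^Lb^\top A^{L-u}(\Delta_u-I)g^u .$$
The summands are martingale differences, each with variance at most $2h_L^2/p_1\le Gh_L^2$. The root mean squared error is therefore at most
$$\frac{3\rho^L}{1-\rho}+GH^L\sqrt\delta .$$
Take $L=\lfloor\log(1/\delta)/\{25\log\log(1/\delta)\}\rfloor$. Then $GH^L\le\delta^{-6/25-o(1)}$, so the second term is at most $\delta^{1/4}$ for small $\delta$. The first term has the claimed order. ∎

### A.2 Theorem 3.2

*Proof.* Unbiasedness follows from Lemma A.2. Apply (2) with $w=0$, which corresponds to $\eta=\eta_\rho$ and $\vartheta=\pi$. Here
$$\lambda^2=\frac{\rho^2}{1-\rho^2},\qquad 1-r\lambda^2=\frac{p-\rho^2}{p(1-\rho^2)}>0 .$$
Substituting $\|R\|\le1+\rho$, $\|R^{-1}a\|_\infty^2\le\delta$, and $\|R^{-1}b\|^2\le(1-\rho)^{-1}$ gives the variance bound. Lemma A.1 gives the bound on $\mathcal R$. ∎

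### A.3 Theorem 3.3

*Proof.* Let $\mathcal T_L$ be the Chebyshev polynomial of degree $L$, and define the polynomial
$$\phi_L(x)=\frac1x\left\{1-\frac{\mathcal T_L((1-x)/\rho)}{\mathcal T_L(1/\rho)}\right\}.$$
Put $\Phi(T)=a_T^\top\phi_L(R_{TT})b_T$, and estimate $a^\top R^{-1}b$ by $\hat\Phi$. Since $\|R^{-1/2}a\|,\|R^{-1/2}b\|\le1$, Lemma A.2 shows that the bias is at most
$$1/\cosh(L\eta_\rho)\le2e^{-L\eta_\rho}.$$

Let $\mathcal E$ be the ellipse $w=1+\rho\cosh(\eta+i\vartheta)$ with $\eta=\eta_p+1/L$. By Cauchy's formula and linearity,
$$\hat\Phi=-\frac1{2\pi i}\oint_{\mathcal E}\phi_L(w)\,\widehat{F^w}\,dw .$$

The distances from a point of $\mathcal E$ to the foci $1\pm\rho$ sum to $2\rho\cosh\eta\ge2\rho/\sqrt p$. By the triangle inequality, $\mathcal E$ is at distance at least $\rho/\sqrt p-\rho\ge1-\sqrt p$ from $[1-\rho,1+\rho]$. It is also at distance at least $\rho_0/\sqrt p-1>0$ from the origin. Its length is bounded in terms of $p$.

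In what follows, $M$ depends only on $p$ and $\rho_0$. On $\mathcal E$, we have $\|Q\|\le M$ and $\|Q^{-1}b\|\le M$. Applying DIFF+ to suitable multiples of the real and imaginary parts of $x\mapsto1/(x-w)$ gives $\|Q^{-1}a\|_\infty\le M\sqrt\delta$. Since $r=\sinh^2\eta_p$,
$$r\lambda^2=\frac{\sinh^2\eta_p}{\sinh^2\eta}\le e^{-2/L}.$$
By (2), $\widehat{F^w}$ has standard deviation at most $ML\sqrt\delta$.

On $\mathcal E$ we also have $|\mathcal T_L((1-w)/\rho)|\le\cosh(L\eta)$, so $|\phi_L(w)|\le Me^{L(\eta_p-\eta_\rho)}$. By Minkowski's inequality, the root mean squared error of $\hat\Phi$ is at most
$$Me^{-L\eta_\rho}\big(1+L\sqrt\delta\,e^{L\eta_p}\big).$$
Choose $L=\lceil-\eta_p^{-1}\log\{\sqrt\delta\log(1/\delta)\}\rceil$. The factor in parentheses is then bounded, and Lemma A.1 completes the proof. ∎

### A.4 Theorem 4.1

*Proof.* All three constructions use $n=\lceil1/\{(1-\rho)\delta\}\rceil$ uncorrelated blocks of covariates. Block $i$ has a covariance matrix $R_i$ satisfying COLL and vectors $a_i,b_i$ with $a_i^\top R_i^{-1}a_i\le1$ and $b_i^\top R_i^{-1}b_i\le1$. Its covariances with $Z$ and $Y$ are $a_i/(2\sqrt n)$ and $b_i/(2\sqrt n)$. We set $\operatorname{Cov}(V)=I$ and take $W_Z,W_Y$ uncorrelated with $X$.

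The covariance of $V$ explained by $X$ has trace at most $1/2$, so $C^*\succeq I/2$. DIFF+ holds because, in each block,
$$\frac{\|R_i^{-1}a_i\|^2}{4n}\le\delta,\qquad \frac{\|a_i\|^2}{4n}\le\delta .$$
The effect is
$$\tau=-\frac{\bar F}{4-\bar G},\qquad \bar F=\frac1n\sum_ia_i^\top R_i^{-1}b_i,\qquad \bar G=\frac1n\sum_ia_i^\top R_i^{-1}a_i\in[0,1].\tag{7}$$

We use Le Cam's testing argument in the following form. Suppose two priors induce data distributions within total variation $1/2$. Suppose also that $\tau\ge d$ under one and $\tau\le-d$ under the other, each with probability at least $7/8$. Any estimator has the wrong sign with probability at least $1/4$ under one of the priors. Its error is then at least $d$ with probability at least $1/8$, so $\mathcal R^+\ge d/\sqrt8$.

*Part (a).* Use single covariates with $R_i=a_i=1$, and let the $b_i$ be independent uniform signs. Then $\tau=-\sum_ib_i/(3n)$. Even if the positions in $S$ are revealed, the expected posterior variance is $(1-p)/(9n)$. This lower bounds the squared minimax risk.

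*Part (b).* We construct a block for which the recursion in Lemma A.3 is nearly tight, and then randomize which of its covariates exist. Perturbing a mixing distribution in this way follows the approach to functional estimation studied by Polyanskiy and Wu (2019).

**Step 1: A nearly extremal block.** Since $p<\rho^2$, we can choose a small $\epsilon_0>0$ such that
$$\bar\lambda^2=\frac{\rho^2-(\rho^2+\epsilon_0)^2}{(1-\rho^2+\epsilon_0)^2}\quad\text{satisfies}\quad r\bar\lambda^2>1 .$$
There is an integer $M_1\ge2$ with the following property. For every $k\ge1$, with $N=M_1k$, some orthogonal projection $\Pi$ on $\mathbb R^N$ satisfies
$$\big\|\Pi_{UU}-\tfrac{1+\rho}2I\big\|\le\epsilon_0/2\qquad\text{for all }|U|\le k.$$

This is the usual restricted isometry argument (Baraniuk et al., 2008). Take $\Pi$ uniformly at random with rank $d_0=\lceil(1+\rho)N/2\rceil$. Concentration on the sphere gives, for each unit vector $v$ and an absolute constant $c>0$,
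$$\mathbb P(|v^\top\Pi v-d_0/N|>x)\le2e^{-cNx^2}$$
(Vershynin, 2018, Chapter 5). Each of the at most $(eM_1)^k$ coordinate subspaces of dimension $k$ has a $1/4$-net of its unit sphere with at most $9^k$ points. The norm of a symmetric matrix is at most twice the largest absolute value of its quadratic form on such a net. A union bound proves the claim when $M_1$ is large.

Set $A_0=\rho(I-2\Pi)$ and $R_0=I-A_0$. Then
$$A_0^2=\rho^2I,\qquad R_0^{-1}=\frac{I+A_0}{1-\rho^2},\qquad \|(A_0)_{UU}+\rho^2I\|\le\epsilon_0\quad(|U|\le k).$$
Take $b=R_0\mathbf 1_1/\sqrt2$, and use the notation of Lemma A.3 for this block with $w=0$. For $1\le|U|\le k$, the vector $e_U$ is supported on $U$, and $\gamma_U=-R_0^{-1}e_U$. Therefore
$$(1-\rho^2)^2\|\gamma_U^{\rm out}\|^2\ge\{\rho^2-(\rho^2+\epsilon_0)^2\}\|e_U\|^2,$$
$$(1-\rho^2)\|\gamma_U^{\rm in}\|\le(1-\rho^2+\epsilon_0)\|e_U\|.$$
Thus $O_j\ge\bar\lambda^2I_j$ for $1\le j\le k$, and (5) gives $I_k\ge\bar\lambda^{2(k-1)}/2$.

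Since $\|e_U\|\ge(1-\rho)\|\gamma_U^{\rm in}\|$, we have $\sum_{|U|=k}\|e_U\|^2\ge(1-\rho)^2I_k$. Some coordinate $l$ carries at least a fraction $1/N$ of this sum. Take $a=R_0\mathbf 1_l/\sqrt2$. By (3),
$$\mu^2:=\sum_{|U|=k}F_U^2\ge\frac{(1-\rho)^2}{4N}\,\bar\lambda^{2(k-1)}.\tag{8}$$
For every $T\subseteq[N]$, the restriction $((R_0)_{TT},a_T,\pm b_T)$ is an admissible block, and $|F(T)|\le1$.

**Step 2: Two priors.** Define a signed measure $\nu$ on the subsets of $[N]$ by requiring, for every set function $\Phi$,
$$\int\Phi\,d\nu=\mu^{-1}\sum_{|U|=k}F_U\Phi_U .$$
It has total mass zero, and $\int F\,d\nu=\mu$. By (1) and Cauchy–Schwarz, its total variation norm satisfies
$$\|\nu\|_1\le2^k\binom Nk^{1/2}\le2^{k+N/2}.$$

Let $\pi_0$ be the equal mixture of the point mass at $[N]$ and $|\nu|/\|\nu\|_1$. Set
$$k=\lfloor c_1\log n\rfloor,\qquad t=r^{k/2}/\sqrt{32n}.$$
For sufficiently small $c_1>0$ and large $n$, we have $t\|\nu\|_1\le1/2$. Hence $\pi_0\pm t\nu$ are probability measures.

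Under the prior labeled $\pm$, generate the blocks independently as follows. Draw a uniform sign $\sigma_i$, draw $T_i$ from $\pi_0\pm\sigma_it\nu$, and use the block $((R_0)_{T_iT_i},a_{T_i},\sigma_ib_{T_i})$.

The average $\bar F$ has mean $\pm t\mu$ and variance at most $1/n$. By (8), for some $c_2>0$ and all large $n$,
$$\sqrt n\,t\mu\ge c\,(r\bar\lambda^2)^{k/2}/\sqrt k\ge n^{c_2}.$$
Chebyshev's inequality and (7) show that $\mp\tau\ge t\mu/8$ with probability tending to one.

**Step 3: The data distributions are close.** The data are a function of the signs $\sigma_i$ and the observed subsets $S_i\subseteq[N]$. Let $P_T$ be the law of $S_i$ given $T_i=T$, and put $P=P_{[N]}$. Writing $s_j$ for the indicators of $S_i$,
$$\frac{dP_{[N]\setminus J}}{dP}=\prod_{j\in J}\ell_j,\qquad \ell_j=\frac{1-s_j}{1-p}.$$
By (1),
$$\Psi:=\int\frac{dP_T}{dP}\,d\nu(T)=\mu^{-1}\sum_{|U|=k}F_U\prod_{j\in U}(\ell_j-1).$$
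Under $P$, the variables $\ell_j-1$ are independent with mean zero and variance $1/r$. Hence $\mathbb E_P\Psi^2=r^{-k}$.

The reference law $\int P_T\,d\pi_0(T)$ is at least $P/2$. Relative to the reference experiment, in which $T_i\sim\pi_0$, each pair $(\sigma_i,S_i)$ therefore has $\chi^2$ divergence at most
$$2t^2r^{-k}=1/(16n).$$
For all $n$ blocks, the divergence is at most $e^{1/16}-1$. The two data distributions are thus within total variation $(e^{1/16}-1)^{1/2}<1/2$. The testing argument gives $\mathcal R^+\ge cn^{-1/2+c_2}$, which proves (b).

*Part (c).* Let $k=\max\{3,\lceil\log(2n)/\log(1/p)\rceil\}$. Let $J$ be the symmetric tridiagonal $k\times k$ matrix with zero diagonal and off-diagonal entries
$$1/\sqrt2,\ 1/2,\ \dots,\ 1/2,\ 1/\sqrt2 .$$
It is similar to the transition matrix of a reflecting random walk, so $\|J\|=1$.

Put $\Theta=(I-\rho J)^{-1}$. Define $v_j=\cosh\{(k-j)\eta_\rho\}$, except that $v_1$ and $v_k$ are further divided by $\sqrt2$. Direct substitution shows that $(I-\rho J)v$ vanishes outside its first coordinate. Hence
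$$\Theta_{1k}/\Theta_{11}=1/\cosh\{(k-1)\eta_\rho\},$$
and $\Theta_{kk}=\Theta_{11}$ by symmetry.

In each block, multiply the $k-1$ off-diagonal entries of $J$ symmetrically by signs, and use the resulting matrix $I-\rho J$ as $R_i$. Take $a_i=\mathbf 1_1/\sqrt{\Theta_{11}}$ and $b_i=\mathbf 1_k/\sqrt{\Theta_{11}}$. Under the prior labeled $\pm$, the signs are independent across blocks and uniform subject to having product $\pm1$. The signs leave the eigenvalues and the diagonal of $\Theta$ unchanged, and they multiply $\Theta_{1k}$ by their product. By (7),
$$\tau=\mp\frac1{3\cosh\{(k-1)\eta_\rho\}}.$$

If any covariate in a block is unobserved, at least one sign is hidden. The visible signs are then independent and uniform under both priors. The total variation distance is therefore at most $np^k\le1/2$, and
$$\mathcal R^+\ge c\,e^{-(k-1)\eta_\rho}\ge c\,e^{-2\eta_\rho}\{(1-\rho)\delta/4\}^{\eta_\rho/\log(1/p)}.$$
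Both $\eta_\rho$ and $\eta_\rho\log\{1/(1-\rho)\}$ are bounded on $[\rho_0,1)$. This proves (c). ∎

### A.5 Corollaries 4.1, 4.2, and 5.1

*Proof.* Corollary 4.1 combines Theorem 3.2 with parts (a) and (b) of Theorem 4.1.

For Corollary 4.2, Theorem 3.3 and Theorem 4.1(c) show that $\mathcal R^+\to0$ exactly when $\eta_\rho\log(1/\delta)\to\infty$. Moreover,
$$\eta_\rho=\log\frac{\sqrt\kappa+1}{\sqrt\kappa-1}\sim\frac2{\sqrt\kappa}.$$

For Corollary 5.1, the error in each estimated bias is $\tau-\hat\tau$. For every $m$,
$$|\tau_{\hat m}-\tau|\le|\tau_m-\hat\tau|+|\hat\tau-\tau|\le|\tau_m-\tau|+2|\hat\tau-\tau|.$$
Minimizing over $m$ and taking expectations gives the result. ∎
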